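\documentclass[leqno]{amsart}
\usepackage{enumitem,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\tsp}{\mathrm{TSP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of scalefree hardness for the Euclidean TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frieze and Pegden showed that, unless $\PP=\NP$, every scalefree TSP heuristic loses a constant factor on uniformly random Euclidean instances. We give a short proof of this theorem, for their general notion of scalefreeness and in every dimension $d\geq 2$. Their layered geometric construction is replaced by a single gadget, which is analyzed by averaging and used twice.
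\end{abstract}

\maketitle

\section{Introduction}

In this note we give a simpler proof of a theorem of Frieze and Pegden \cite{FP}: assuming $\PP\neq\NP$, no \emph{scalefree} heuristic for the Euclidean TSP is asymptotically optimal on random points. Informally, a heuristic is scalefree when its route through a small, well isolated group of points can be predicted efficiently from that group alone.

The theorem separates two familiar kinds of algorithm. Karp's dissection algorithm \cite{Karp} solves small subproblems exactly, in time exponential in their size, and is asymptotically optimal. The Greedy, Nearest Neighbor and Nearest Insertion heuristics make no such local effort, and are the motivating examples of scalefreeness in \cite{FP}.

Fix $d\geq 2$, and let $\cX_n$ consist of $n$ independent uniform points of $[0,1]^d$. By a \emph{discretization} $\bar\cX_n$ we mean any set obtained by moving all of these points a distance $o(n^{-1/d})$. The precision is left unspecified in \cite{FP}; our convention allows rounding to $\log_2 n$ or more bits, as well as no rounding at all.

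\begin{theorem}[Frieze and Pegden \cite{FP}]\label{t.main}
Suppose that $\PP\neq\NP$, and let $H$ be a scalefree TSP heuristic. Then for some $\e_H>0$, w.h.p.\ the tour $H(\bar\cX_n)$ is more than $1+\e_H$ times as long as a shortest tour of $\bar\cX_n$.
\end{theorem}

We keep the strategy of \cite{FP}. The assumption $\PP\neq\NP$ supplies one finite configuration which $H$ handles badly, and a random set contains linearly many approximate copies of it. The difficulty is to control how the tour meets these copies. For this, \cite{FP} builds five nested point sets, using a modified form of Papadimitriou's reduction \cite{Papa}, a case analysis of entry points, and structural results on short tours from \cite{FPsep}. A similar nested construction appears in the work of Pegden and Sevekari \cite{PS}. Here a single statement, Lemma \ref{l.trellis}, controls the number of passes, the angle of approach and, through the angle, the entry points.

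Several ingredients have earlier sources. Placing a cluster beside a dense row of points is the idea behind the set $\Pi(k)$ of \cite{FP}; what we add is to repeat it over a two-dimensional array, so that the rest of the tour has little effect on an average cluster. Lemma \ref{l.patch} is a patching argument of the kind used in \cite{BHH,Karp,Arora}, and the charging in Lemma \ref{l.trellis} is in the spirit of the control zones of \cite{JP}. Deriving the hardness of the Euclidean TSP from grid graphs is due to Itai, Papadimitriou and Szwarcfiter \cite{IPS}. Lemmas \ref{l.sim} and \ref{l.copies} are versions of \cite[Lemma 4.3]{FP} and \cite[Observation 3.1]{FPsep}, and we prove both. The only results we quote without proof are the $\NP$-completeness theorem of \cite{IPS} and McDiarmid's inequality \cite{McD}.

\section{Scalefree heuristics}

We identify $\R^2$ with the span of the coordinate vectors $e_1,e_2$ of $\R^d$, and write $B(p,r)$ for a closed ball. The length of a graph $F$ with straight edges is $\ell(F)$, its subgraph induced by $Z$ is $F[Z]$, and $\tsp(Z)$ is the length of a shortest closed walk through $Z$. We write $Z'\approx_\e Z$ if some bijection from $Z$ to $Z'$ moves every point by less than $\e$.

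A \emph{comparison sum} for points $z_1,\dots,z_k$ is an expression
\[
f=\sum_{u<v}\xi_{uv}|z_u-z_v|,\qquad \xi_{uv}\in\{-1,0,1\}\text{ not all zero}.
\]
The points are in \emph{general position} if no comparison sum vanishes. A \emph{TSP heuristic} $H$ assigns a tour $T_H$ to each input $X$; for $X$ in general position, this tour depends only on the signs of the comparison sums. We will need no bound on the running time of $H$.

A \emph{path-finding heuristic} is a deterministic algorithm which examines its input only by asking a blackbox for the signs of comparison sums. Given $k$ points in general position, it must output a list of paths on these points in time polynomial in $k$.

\begin{definition}[{\cite[Definition 2.5]{FP}}]\label{d.sf}
$H$ is \emph{scalefree} if there are constants $R>1$ and $\e>0$, a finite set $Y\subseteq B(0,\sqrt R)\setminus B(0,1)$, a path-finding heuristic $A_H$, and for each input $X$ a set $X_0$ of bounded size, with the following property. For any $p$, put $S_p=X\cap B(p,1)$ and $M_p=X\cap B(p,R)$.

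\smallskip\noindent\textbf{If:}
\begin{enumerate}[label=(\alph*)]
\item\label{a} $M_p\setminus S_p\approx_\e Y+p$ and $M_p\subseteq B(p,\sqrt R)$;
\item\label{b} $M_p$ is in general position;
\item\label{c} $M_p\cap X_0=\varnothing$;
\item\label{d} $T_H[M_p]$ is a single path, whose length is within $\e$ of that of a shortest Hamilton path of $M_p$ with the same ends;
\item\label{e} for both vertices $x$ adjacent to this path in $T_H$, the angle between $x-p$ and $e_1$ is less than $\e$;
\end{enumerate}
\textbf{Then:} on input $M_p$, with the points of $S_p$ marked, $A_H$ lists a path containing every edge of $T_H[S_p]$.
\end{definition}

In \cite{FP} the input to $A_H$, and the competing path in \ref{d}, are described in terms of $S_p$, but include the copy of $Y$ when the definition is applied. We have stated \ref{d} as it is applied. Our conclusion follows from theirs for either choice of input, since $A_H$ is free to ignore the unmarked points. A heuristic satisfying the simpler \cite[Definition 2.2]{FP} satisfies Definition \ref{d.sf} with $Y=\varnothing$.

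As in \cite{FP}, we rescale by $t=n^{1/d}$, and apply the definition to $X=t\bar\cX_n$.

\section{Proof outline}

We would like to hide an $\NP$-hard problem in $S_p$, so that wherever $T_H$ cannot be shortened locally, the list produced by $A_H$ contains a solution. There are two obstacles. First, the definition says nothing unless $T_H$ crosses $M_p$ in one pass, arriving from the right and leaving to the right. Second, $Y$ is arbitrary, so even then we do not know how often or where the tour enters $S_p$.

One gadget, the \emph{trellis} of Figure \ref{f.trellis}, removes both obstacles. It has $\rho^2$ clusters, each at distance $\rho$ to the left of a dense vertical rail. Its diameter is only $O(\rho^2)$. So whatever a locally short tour does elsewhere, it wastes only $O(\rho^2)$ length in the trellis, which is $O(1)$ per cluster. This forces it to visit some cluster in one pass, from the right.

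Given a grid graph $G$, we form a trellis whose clusters are copies of $G$. A short visit to such a cluster from the right solves a Hamilton path problem in $G$. We shrink this trellis to serve as $S_p$, add $Y$, and use the result as the cluster of a second trellis, which provides \ref{d} and \ref{e}.

\begin{figure}[t]
\begin{tikzpicture}[scale=.55]
\foreach \i in {0,1,2}{
 \foreach \j in {0,...,23}{\fill (4*\i+1,.25*\j) circle (1.7pt);}
 \foreach \j in {0,1,2}{\draw (4*\i,2*\j+.875) circle (4pt);}
 \draw (4*\i+1,0) -- ++(0,.75) -- ++(-.87,.125) -- ++(.87,.125)
   -- ++(0,1.75) -- ++(-.87,.125) -- ++(.87,.125)
   -- ++(0,1.75) -- ++(-.87,.125) -- ++(.87,.125) -- ++(0,.75);
}
\draw (1,5.75)--(5,5.75) (5,0)--(9,0);
\end{tikzpicture}
\caption{\label{f.trellis} A sketch of a trellis, not to scale, with a short route through it. The small circles are the clusters.}
\end{figure}

\section{Excess length of scalefree heuristics}

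\subsection{Tight tours}

Let $T$ be a tour of a finite set $X$, and let $B$ be a ball. A \emph{piece} of $T$ in $B$ is a subgraph $F$, lying in $B$, of a graph obtained from $T$ by subdividing edges. A \emph{patch} for $F$ is a connected multigraph $F'$ with straight edges, which contains every vertex of $F$ and has the same vertices of odd degree as $F$. We call $T$ \emph{$\delta$-tight} in $B$ if
\[
\ell(F)\leq \ell(F')+\delta
\]
for every piece $F$ in $B$ and every patch $F'$ for it. This property persists if $B$ shrinks or $\delta$ grows. It implies that each subpath of $T$ in $B$ is within $\delta$ of being shortest among paths with the same vertices and ends.

\begin{fact}\label{f.add}
If there are $\nu$ disjoint balls in which $T$ is not $\delta$-tight, then $\ell(T)\geq\tsp(X)+\nu\delta$.
\end{fact}
\begin{proof}
In each ball, replace the edges of an offending piece by its patch. This saves at least $\nu\delta$, and leaves a connected multigraph containing $X$ with all degrees even. An Euler tour of it is a closed walk through $X$.
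\end{proof}

In the next two lemmas, implied constants depend only on $d$.

\begin{lemma}\label{l.patch}
Suppose that $Z=X\cap B(0,2D)$ is nonempty and lies in $B(0,D)$, and that $T$ is $D$-tight in $B(0,2D)$. If $k$ edges of $T$ have exactly one end in $Z$, then
\[
\ell(T[Z])+kD/2\leq \tsp(Z)+O(D).
\]
\end{lemma}
\begin{proof}
Cut these $k$ edges where they cross the sphere of radius $2D$. Their inner parts, together with $T[Z]$, form a piece $F$ of length at least $\ell(T[Z])+kD$, whose odd vertices are the $k$ cut points.

Fix $z\in Z$, and choose $O(1)$ \emph{portals} on the sphere so that every point of the sphere is within $D/2$ of a portal. Take a shortest tour of $Z$, join each cut point to a nearest portal, and join each portal to $z$ once or twice, so as to make the degree of the portal even. The degree of $z$ is then even too, because $k$ is. This is a patch for $F$ of length at most $\tsp(Z)+kD/2+O(D)$, and tightness gives the result.
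\end{proof}

\subsection{The trellis}

For an integer $\rho\geq10$, a \emph{$\rho$-trellis} is a set made up of the following parts.
\begin{enumerate}
\item For each integer $0\leq i<\rho$, a \emph{rail}. It has one point within $1/\rho$ of $(4\rho i+\rho,\,j)$ for each integer $0\leq j<4\rho^2$.
\item For each pair of integers $0\leq i,j<\rho$, a \emph{cluster} with \emph{center} $c=(4\rho i,\,4\rho j)$. It may be any nonempty finite set $M\subseteq B(c,1)$ with $\tsp(M)\leq1$.
\end{enumerate}
A trellis lies in $B(0,6\rho^2)$, and we call $B(0,12\rho^2)$ its \emph{yard}. Applying a map $x\mapsto\sigma x+b$ with $\sigma>0$ to all of these objects gives a trellis of \emph{scale} $\sigma$. A trellis is \emph{isolated} in $X$ if it is the intersection of $X$ with its yard.

\begin{lemma}\label{l.trellis}
There is an integer $K=K(d)\geq 10$ such that the following holds for all $\rho\geq K$. \textbf{If} a $\rho$-trellis $Z$ of scale $\sigma$ is isolated in $X$, and $T$ is $\sigma$-tight in its yard, \textbf{then} there is a cluster $M$, with center $c$, such that $T[M]$ is a single path, and both vertices $x$ adjacent to this path in $T$ satisfy
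\begin{equation}\label{e.dir}
\left|\frac{x-a}{|x-a|}-e_1\right|\leq\frac{K}{\sqrt\rho}\qquad\text{for all }a\in B(c,\sigma).
\end{equation}
\end{lemma}
\begin{proof}
We may take $\sigma=1$ and $b=0$. Walking alternately up and down the rails, and then returning to the start, costs $4\rho^3+O(\rho^2)$. Each of the $\rho^2$ clusters can be added by a round trip of length $2\rho+O(1)$ from the nearest rail. Thus $\tsp(Z)\leq 6\rho^3+O(\rho^2)$.

Give each edge of $T[Z]$ a weight equal to its length, and each edge of $T$ leaving $Z$ the weight $3\rho^2$. By Lemma \ref{l.patch} with $D=6\rho^2$, the total weight is at most $6\rho^3+O(\rho^2)$.

Now let each edge pay $\frac12-\frac1\rho$ of its weight to each of its ends which lies on a rail. It can afford this, since a rail point is at least $1-\frac2\rho$ from every other point. The $4\rho^3$ rail points have degree two, so they collect $4\rho^3-8\rho^2$ in all. An edge leaving a cluster pays its remaining weight to that cluster, or half to each if it joins two clusters. The clusters collect at most $2\rho^3+O(\rho^2)$, so some cluster $M$, with center $c$, collects at most $2\rho+O(1)$.

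An edge from $M$ to a vertex $x\notin M$ pays $M$ at least
\begin{itemize}
\item $|x-c|-2\geq\rho-3$, if $x$ is on the rail immediately to the right of $c$;
\item $2\rho-1$, if $x$ is on another rail, in another cluster, or outside $Z$.
\end{itemize}
At least two edges leave $M$. So for large $\rho$ there are exactly two, both of the first kind, and both have $|x-c|\leq\rho+O(1)$. In particular $T[M]$ is a single path. For $a\in B(c,1)$, the vector $x-a$ has length at most $\rho+O(1)$ and first coordinate at least $\rho-2$. Its direction $u$ therefore satisfies $|u-e_1|^2=2-2\langle u,e_1\rangle=O(1/\rho)$.
\end{proof}

\subsection{The set $\cS(G)$}

A \emph{grid graph} is a finite subset of $\mathbb Z^2$, with two points adjacent when they are at distance $1$. Call a Hamilton path of a grid graph an \emph{anchored path} if both of its ends lie in the rightmost column of the graph.

\begin{fact}\label{f.np}
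It is $\NP$-hard to decide whether a connected grid graph has an anchored path.
\end{fact}
\begin{proof}
Deciding whether a grid graph has a Hamilton cycle is $\NP$-complete \cite{IPS}. We may assume that the graph is connected, with minimum degree at least two. The top vertex $v$ of its rightmost column then has exactly two neighbors, one of which is $w=v-e_2$, and every Hamilton cycle uses $vw$. Add the points $v+e_1$ and $w+e_1$. Anchored paths of the new graph correspond to Hamilton paths from $v$ to $w$ in the old one, and hence to its Hamilton cycles.
\end{proof}

Let $G$ be a connected grid graph with $N$ vertices, translated so as to contain the origin. Then $G\subseteq B(0,N)$ and $\tsp(G)\leq 2N$. Put
\[
\sigma=3N,\qquad \rho=(100K\sigma)^2,
\]
and let $\cS(G)$ be the $\rho$-trellis of scale $\sigma$, with yard centered at the origin, whose rail points are in their exact positions and whose cluster at each center $c$ is $c+G$. It has polynomially many points. Any $S\approx_{1/\rho}\cS(G)$ is again a $\rho$-trellis of scale $\sigma$, with the same yard, and we regard its clusters as copies of the graph $G$.

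\begin{lemma}\label{l.hard}
\textbf{If} $G$ has an anchored path, $S\approx_{1/\rho}\cS(G)$ is isolated in $X$, and $T$ is $\frac1{10}$-tight in its yard, \textbf{then} $T[S]$ contains an anchored path of one of the copies of $G$.
\end{lemma}
\begin{proof}
For an ordering $P$ of the vertices of $G$ which starts at $a$ and ends at $b$, define $\cost(P)=\ell(P)-a_1-b_1$, where $a_1,b_1$ are first coordinates. All anchored paths have the same cost. Any other ordering costs at least $\sqrt2-1$ more, since it has a step of length at least $\sqrt2$ or an end outside the rightmost column.

Take the cluster given by Lemma \ref{l.trellis}, with center $c$ and neighbors $x,y$ on $T$. By \eqref{e.dir}, the function $a\mapsto|x-a|+a_1$ has gradient of norm at most $1/(100\sigma)$ on $B(c,\sigma)$. So on this ball it is within $\frac1{100}$ of its value at $c$, and the same is true with $y$ in place of $x$. Moving the points of $G$ by $1/\rho$ changes each cost by at most $2N/\rho<\frac1{100}$. Hence the route from $x$ to $y$ which visits the cluster in the order $P$ has length within $\frac3{100}$ of $\cost(P)+C$, where $C$ does not depend on $P$. If the order used by $T$ were not an anchored path, switching to one would save at least $\sqrt2-1-\frac6{100}>\frac1{10}$, contrary to tightness.
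\end{proof}

\subsection{The set $\cM(G)$}

From now on $H$ is scalefree, with $R,\e,Y,A_H$ as in Definition \ref{d.sf}. Fix a set $Y^*$ of rational points and a rational $0<\eta_0<\min(1,\e)$ such that every $Y'\approx_{\eta_0}Y^*$ satisfies $Y'\approx_\e Y$ and lies in $B(0,\sqrt R)\setminus B(0,1)$.

Given $G$, let $\lambda\leq\eta_0$ be the largest number for which the yard of $\lambda\cS(G)$ has radius at most $1/|\cS(G)|$. Define
\[
\cM(G)=\lambda\cS(G)\cup Y^*,\qquad \eta=\lambda/\rho.
\]
These are rational, and can be computed in polynomial time. Any $M\approx_\eta\cM(G)$ splits correspondingly as $S\cup Y'$, and has the following properties.
\begin{enumerate}[label=M\arabic*]
\item\label{M1} $\lambda^{-1}S\approx_{1/\rho}\cS(G)$, and the yard of $S$ lies in $B(0,1)$.
\item\label{M2} $Y'\approx_\e Y$, and $Y'\subseteq B(0,\sqrt R)\setminus B(0,1)$.
\item\label{M3} $M\subseteq B(0,\sigma_0)$ and $\tsp(M)\leq\sigma_0$, where $\sigma_0=R+4|Y|\sqrt R$.
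\end{enumerate}
For \ref{M3}, note that $S$ has diameter at most $1/|S|$, so $\tsp(S)\leq1$, and that each point of $Y'$ can be added at cost at most $4\sqrt R$. Thus translates of $M$ can serve as the clusters of a trellis of scale $\sigma_0$.

\subsection{Simulating $A_H$ on a Turing machine}

No polynomial-time method is known for finding the sign of a sum of square roots. Following \cite{FP}, we avoid this problem by perturbing the input as the questions arrive. We use a different perturbation. The one in \cite{FP} slides two points along the line joining them, which leaves $|z_1-z_2|+|z_2-z_3|-|z_1-z_3|$ equal to zero when $z_2$ lies between $z_1$ and $z_3$.

We view a configuration of $k$ labelled points as an element of $\R^m$, where $m=dk$.

\begin{lemma}\label{l.sim}
Let $A$ be a path-finding heuristic. Given a configuration $z^0$ of distinct rational points and a rational $\eta>0$, we can compute in deterministic polynomial time a list $\cL$ with the following property. There is a nonempty open set $U$ of configurations in general position, each obtained from $z^0$ by moving every point less than $\eta$, on all of which $A$ outputs $\cL$.
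\end{lemma}
\begin{proof}
Write $Q(z,r)=z+[-r,r]^m$. Choose a rational $0<r_0<\eta/d$ and an integer $W\geq40m$, both with polynomially many bits, so that throughout $Q(z^0,r_0)$ all distances between points lie in $[1/W,W]$, and all second partial derivatives of comparison sums are at most $W$ in absolute value. This is possible since the second partial derivatives of $|w|$ are bounded by $1/|w|$.

We show how, given a cube $Q(z,r)\subseteq Q(z^0,r_0)$ and a comparison sum $f$, to find a subcube $Q(z',r/(2W^8))$ on which $f$ has a constant, known, nonzero sign. Put $h=r/2$. The \emph{test points} are those obtained from $z$ by adding $h$ to at most two coordinates. Let $\mu$ be the largest value of $|f|$ at a test point.

First we bound $\mu$ from below. Choose $u,v$ with $\xi_{uv}\neq0$, put $w=z_u-z_v$, and choose a coordinate $i$ with $w_i^2\leq|w|^2/2$. For $|\tau|\leq h$, the function $\phi(\tau)=|w+\tau e_i|$ satisfies $\phi''=(|w|^2-w_i^2)/\phi^3\geq1/(2W^5)$. Consider the four test points which add $he_i$ to neither, one or both of $z_u,z_v$. In the alternating sum of $f$ over these, every term of $f$ cancels except the one involving both $z_u$ and $z_v$. Hence
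\begin{equation}\label{e.mu}
4\mu\geq\phi(h)+\phi(-h)-2\phi(0)\geq h^2/(2W^5).
\end{equation}
Next, by the mean value theorem, each first partial derivative of $f$ has absolute value at most $2\mu/h$ somewhere in $Q(z,r)$. By \eqref{e.mu}, it is therefore bounded on all of $Q(z,r)$ by
\begin{equation}\label{e.grad}
2\mu/h+4mWh\leq(2+32mW^6)\mu/h\leq W^7\mu/h.
\end{equation}
Evaluate $f$ at the $O(m^2)$ test points to within $h^2/(80W^5)\leq\mu/10$, and let $z'$ give the largest computed absolute value. Then $|f(z')|\geq 4\mu/5$, and the computed sign is correct. By \eqref{e.grad}, $f$ stays within $m\mu/W\leq\mu/40$ of $f(z')$ on $Q(z',h/W^8)\subseteq Q(z,r)$. This is the required subcube.

Now run $A$, starting from the cube $Q(z^0,r_0)$, and answer each question by passing to a subcube in this way. Each step adds $O(\log W)$ bits of precision. At every stage the answers given so far are correct throughout the current cube. That cube contains a smaller cube of configurations in general position, as we see by applying the same step to all comparison sums in turn; this smaller cube need not be computed. So we are following a true run of $A$ on an input in general position, and it halts in polynomial time with a list $\cL$. Let $U$ be the interior of such a smaller cube at the last stage.
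\end{proof}

\subsection{Using a TSP heuristic to find anchored paths}

Consider the following polynomial-time algorithm, whose input is a connected grid graph $G$.
\begin{enumerate}
\item Compute $\cM(G)$ and $\eta$, and mark the points of $\lambda\cS(G)$.
\item Apply Lemma \ref{l.sim} to $A_H$, $\cM(G)$ and $\eta$, to obtain a list $\cL$.
\item Accept if some path in $\cL$ contains an anchored path of one of the copies of $G$. Otherwise, reject.
\end{enumerate}

\subsection*{Proof of Theorem \ref{t.main}}

The algorithm never accepts a graph which has no anchored path. By Fact \ref{f.np} and the assumption $\PP\neq\NP$, it must reject some graph $G$ which does have one. Fix this $G$, together with its $\lambda$, $\cL$ and $U$, and put $\delta=\lambda/10$. None of these depends on $n$.

Choose an integer $\rho_0\geq K$ with $K/\sqrt{\rho_0}<\e/2$, and a configuration $M^0\in U$. Using \ref{M3}, let $Z$ be a $\rho_0$-trellis of scale $\sigma_0$ with exact rails, whose cluster at each center $c$ is $c+M^0$. Since $U$ is open, there is a $\gamma>0$ such that every $Z'\approx_\gamma Z$ is a trellis with the same centers and yard, whose clusters all have the form $c+M$ with $M\in U$. A \emph{site} is a translate of such a $Z'$ which is isolated in $X=t\bar\cX_n$.

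\begin{lemma}\label{l.copies}
For some constant $\kappa>0$, w.h.p.\ there are at least $\kappa n$ sites with disjoint yards.
\end{lemma}
\begin{proof}
We may assume that the balls of radius $\gamma/2$ about the points of $Z$ are disjoint. Let $v$ be the volume of one of them, and let $k=|Z|$. Take a cube, of volume $V$ say, containing every point within distance $1$ of the yard of $Z$, and pack $(1-o(1))n/V$ translates of it into $[0,t]^d$. Call a translate \emph{good} if it contains one point of $t\cX_n$ in each of the $k$ translated balls, and no others. This has probability
\[
n(n-1)\cdots(n-k+1)\,(v/n)^k(1-V/n)^{n-k}\longrightarrow v^ke^{-V}>0.
\]
So the number $\zeta$ of good translates has expectation $\Omega(n)$. Moving one sample point changes $\zeta$ by at most $2$, so McDiarmid's inequality \cite{McD} gives $\Pr(\zeta\leq\mathbf E\zeta-a)\leq e^{-a^2/(2n)}$ for $a>0$. Hence $\zeta\geq\frac12\mathbf E\zeta$ w.h.p. Discretization moves the points of $t\cX_n$ by $o(1)$, so for large $n$ every good translate contains a site.
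\end{proof}

\noindent\textbf{Claim:} If a site contains no point of $X_0$, then $T_H$ is not $\delta$-tight in its yard.

\smallskip
The theorem follows from the Claim. Indeed, together with Lemma \ref{l.copies} and Fact \ref{f.add}, it shows that w.h.p.
\[
\ell(T_H)\geq\tsp(X)+\delta(\kappa n-|X_0|).
\]
Also $\tsp(X)\leq C_dn$ for a constant $C_d$, as one sees by visiting, row by row, a grid of $O(n)$ unit cubes covering $X$. Since $|X_0|$ is bounded, we can take $\e_H=\delta\kappa/(2C_d)$.

\begin{proof}[Proof of the Claim]
Suppose that $T_H$ is $\delta$-tight in the yard. As $\delta<\sigma_0$, we can apply Lemma \ref{l.trellis} to the site. Let $p+M$ be the cluster it provides, where $p$ is the center and $M=S\cup Y'\in U$. Every other point of $X$ is at distance at least $(\rho_0-1)\sigma_0>R$ from $p$. So by \ref{M1} and \ref{M2} we have $M_p=p+M$ and $S_p=p+S$, and hypothesis \ref{a} of Definition \ref{d.sf} holds. Hypothesis \ref{b} holds because $M\in U$, and \ref{c} by assumption. Hypothesis \ref{d} follows from tightness, since $T_H[M_p]$ is a single path and $\delta<\e$. Finally \eqref{e.dir}, with $a=p$, gives \ref{e}, because the angle between two unit vectors is at most $\pi/2$ times the distance between them.

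The output of $A_H$ on $p+M$ is $\cL$, so some path in $\cL$ contains every edge of $T_H[S_p]$. On the other hand, by \ref{M1} the trellis $S_p$ is isolated in $X$, and $T_H$ is $\frac{\lambda}{10}$-tight in its yard. Lemma \ref{l.hard}, scaled by $\lambda$ and translated by $p$, shows that $T_H[S_p]$ contains an anchored path of a copy of $G$. Thus the algorithm accepts $G$, a contradiction.
\end{proof}

\section{Further work}

The assumption $\PP\neq\NP$ was used only to produce one grid graph which has an anchored path and is rejected by our algorithm. For a particular heuristic, exhibiting such a graph would make the conclusion unconditional; compare \cite[Theorem 1.3]{FP}. The resulting $\e_H$ would be extremely small, since sites are so rare. Can one prove a gap of realistic size for Nearest Neighbor or Greedy?

\end{document}
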